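# Compactified Jacobians, Fourier–Mukai transforms, and stability conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the compactified Jacobian of an integral complex projective curve with planar singularities, of any arithmetic genus. We construct Bridgeland stability conditions $\sigma_z$ on $D^b(X)$ for all $z$ in the upper half-plane, with central charges given by the Hilbert polynomial with respect to the theta divisor. We prove that Arinkin's Fourier–Mukai transform takes $\sigma_z$ to $\sigma_{-1/z}$. As applications, we show that the transform preserves the distinguished component of the stability manifold, solve Gepner equations in every dimension, and prove preservation of stability for fibre-supported objects on Hitchin systems over the locus of integral spectral curves.

## 1. Introduction

**1.1. Overview.** The Fourier–Mukai transform of an elliptic curve preserves semistability, and the same is true on nodal and cuspidal cubics [BK]. In [Lo], Lo expresses the statement for elliptic curves as an equation in the stability manifold and solves the corresponding equation on Weierstraß elliptic surfaces. He deduces that the transform preserves the geometric component, and that it gives rise to Gepner points.

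The higher-dimensional counterpart of a Weierstraß cubic is the compactified Jacobian $X$ of an integral curve of arithmetic genus $g$ with planar singularities. These varieties occur as fibres of Hitchin and Beauville–Mukai systems, and Arinkin [Ar] constructed a Fourier–Mukai autoequivalence $\Phi$ of $D^b(X)$. We ask whether $\Phi$ preserves stability.

For abelian surfaces and threefolds the question has been studied by tilting [Br2, MP, BMS, FLZ], and Polishchuk [Po3] proposed a picture for all abelian varieties. By work of Li [Li] and of Li–Liu–Liu–Macrì–Perry–Stellari–Zhao [LLL+], building on [Liu], every projective scheme carries stability conditions of large volume. Two difficulties remain. First, $\Phi$ exchanges large and small volume. On an abelian variety one changes the volume by isogenies, but on a singular $X$ multiplication by $n$ is in general only a rational map. Second, one must identify two stability conditions known only to have the same central charge. Some care is needed here, since even geometric stability conditions can lie in different components [OY].

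Let $\Theta$ be the theta line bundle, $h_E(n)=\chi(E\otimes\Theta^n)$, and $Z_z(E)=-h_E(-z)$. For every $g\ge1$ and arbitrary planar singularities, we prove the following (Theorem 9.1).

1. The large volume stability conditions continue to a holomorphic family of geometric stability conditions $\sigma_z$, with central charges $Z_z$, over the entire upper half-plane $\mathbb H$.
2. In the notation of [Lo, Section 13] for the action of $\mathbb C$,
$$(\otimes\Theta)\cdot\sigma_z=\sigma_{z+1},\qquad \Phi\cdot\sigma_z=\sigma_{-1/z}\cdot\left(\tfrac{ig}{\pi}\log z\right).\tag{1.1}$$
3. Every $\sigma_z$-semistable object $E$ satisfies the sharp inequality
$$\left|\frac{\partial_zZ_z(E)}{Z_z(E)}-\frac{g}{z-\bar z}\right|\le\frac{g}{2\operatorname{Im}z}.\tag{1.2}$$

The applications are as follows.

4. $\Phi$ preserves the distinguished component of the stability manifold (Corollary 9.2).
5. $X$ has Gepner points for $\Phi$ and for $(\otimes\Theta)\circ\Phi$ (Corollary 9.3).
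6. Equation (1.1) holds for fibre-supported objects on any family of such compactified Jacobians (Corollary 9.4).

We do not treat objects with horizontal support on a fibration over a projective base, which [Lo] does for $g=1$ over a curve.

**1.2. Outline and summary.** Section 2 fixes notation and records what we use from [Li, LLL+].

Section 3 proves a rigidity statement. We call a stability condition *slow* if twisting by $\mathcal O(-1)$ lowers phases by at most one. Slow stability conditions are determined up to shift by their central charges (Theorem 3.3), and slowness can be detected from the mass function up to a bounded factor (Proposition 3.4). Slowness is a form of the restriction hypothesis of [Po2, Li]. Proving uniqueness by restriction is an idea from [LMPSZ].

Section 4 transports stability conditions to nilpotent thickenings and to generic fibres. Related statements on thickenings appear in [Ka, DBC]. Passage to the generic fibre follows Langton [Ln], and has been considered for stability conditions by the authors of [LMPSZ] and [HKKP]. We give proofs because we need formulas for the masses.

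Section 5 computes the action of $\Phi$ on Hilbert polynomials. For related results on the cohomological transform, see [BMSY, Yu].

Section 6 constructs our substitute for isogenies: in characteristic $p$, the pair $(X,\Theta^p)$ degenerates to a thickening of $(X,\Theta)$. This is modelled on the degeneration of connections to Higgs bundles in positive characteristic [BB, Gr].

In Section 7 we use this degeneration to enlarge the small volume region until it meets the large volume region, and we glue the two by rigidity. Section 8 proves (1.1) in characteristic $p$. Section 9 returns to characteristic zero and gives the applications.

## 2. Preliminaries

**2.1. Notation.** Ground fields are algebraically closed and functors are derived. For a polarised projective scheme $(Y,\Theta)$, define $h_E$ and $Z_z$ as in 1.1. Stability conditions on $D^b(Y)$ are required to satisfy the support property with respect to the lattice of Hilbert polynomials. They form a complex manifold $\operatorname{Stab}(Y)$, with the central charge as a local coordinate [Br1].

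We write $\mathcal P$ for the slicing and $\phi^\pm(E)$ for the extreme Harder–Narasimhan (HN) phases. The mass is $m(E)=\sum|Z(E_i)|$, summed over the HN factors. It is subadditive in exact triangles [Ik, Proposition 3.3]. By the support property, it takes only finitely many values below any bound.

**2.2. Theta families.** A *theta family* on a connected open set $\Omega\subset\mathbb H$ is a continuous map $z\mapsto\rho_z\in\operatorname{Stab}(Y)$ with central charge $Z_z$. Two theta families on $\Omega$ that agree at one point are equal.

Let $E_i$ be the stable factors of $E$ at $z_0$. They remain stable nearby, so $m_z(E)\le\sum|Z_z(E_i)|$ near $z_0$, with equality at $z_0$. Similarly, the phases of the $E_i$ bound $\phi_z^\pm(E)$. Consequently, bounds on the derivative of $\log Z$ on stable objects integrate to the same bounds on the variation of $\log m(E)$ and $\pi\phi^\pm(E)$. This applies along any differentiable path of stability conditions.

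If the $E_i$ are instead the HN factors at $z_0$, their phases remain separated nearby. Then $m_z(E)\ge\sum|Z_z(E_i)|$, with equality at $z_0$. Hence $\log m_z(E)$ is subharmonic.

**2.3. Li's stability conditions.** We use the following results, proved in [Li] over $\mathbb C$ and in [LLL+, Sections 4–7] in the generality stated. Let $\mathsf E$ be an elliptic curve, $\mathsf E^N\to\mathbb P^N$ the quotient by signs and permutations, and $h$ the pullback of the hyperplane class.

* **(L1)** There is a continuous family of stability conditions on $\mathsf E^N$, indexed by $z\in\mathbb H$, with central charge $-\int e^{-zh}\operatorname{ch}$. Tensoring by the pullback of $\mathcal O(1)$ takes $z$ to $z+1$. Pushforward under multiplication by $n$ takes semistable objects at $z$ to semistable objects at $z/n^2$.
* **(L2)** Testing semistability after pullback to $\mathsf E^N$ defines stability conditions on $\mathbb P^N$, with skyscraper sheaves stable of phase $1$. For closed $Y\subset\mathbb P^N$ and $\operatorname{Im}z\gg0$, testing after pushforward defines a continuous family on $Y$. Its component is the *distinguished component* $\operatorname{Stab}^\dagger(Y)$.
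* **(L3)** For a stability condition in $\operatorname{Stab}^\dagger(Y)$ and a perfect complex $G$, there is a constant $c_G$ with $\dim\operatorname{Hom}(G,E)\le c_G\,m(E)$ for all $E$.

**Lemma 2.4.** *Let $Q\to G\to F\xrightarrow{\delta}Q[1]$ be an exact triangle with $\phi^+(Q)<\phi^-(F)$. If $\delta\neq0$, then $m(G)<m(Q)+m(F)$.*

*Proof.* Rotate so that $\phi^+(Q)<0<\phi^-(F)$, and take cohomology in the heart $\mathcal P(0,1]$. The map $\delta$ is determined by the induced map $M=H^0(F)\to N=H^1(Q)$. Let $M'$, $I$ and $N'$ be its kernel, image and cokernel. It suffices to show $m(M')+m(N')<m(M)+m(N)$.

Reading off the HN polygon gives
$$m(M)-\operatorname{Re}Z(M)=\pi\int_0^1\max_{A\subset M}\operatorname{Im}\big(e^{-i\pi\theta}Z(A)\big)\,d\theta .$$
The integrand for $M'$ is at most that for $M$. It is strictly smaller near $\theta=0$, because $0\ne I\subset N\in\mathcal P(0,1)$ forces $\operatorname{Im}Z(I)>0$. Thus $m(M')<m(M)-\operatorname{Re}Z(I)$. The dual formula for quotients gives $m(N')\le m(N)+\operatorname{Re}Z(I)$. Add the two inequalities. ∎

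The next lemma is an argument of Bayer's, recorded in [FLZ].

**Lemma 2.5.** *If the HN factors of $\mathcal O_x$ have finite support, then $\mathcal O_x$ is semistable.*

*Proof.* By uniqueness of the HN filtration, the factors are supported at $x$. Let $A,B$ be two of them, let $a$ be the top cohomological degree of $A$, and let $b$ be the bottom degree of $B$. Then $\operatorname{Hom}(A,B[b-a])\ne0$, so $\phi(A)+a\le\phi(B)+b$. Taking $A=B$ shows that each factor is a shifted sheaf. By symmetry, phase plus degree is then the same for all factors. So the HN filtration is the filtration by cohomology sheaves, and it has one step. ∎

## 3. Slow stability conditions

In this section, $Y$ is an integral projective variety of dimension $g\ge1$ and $L$ is a very ample line bundle. We prove the rigidity statements and apply them at large volume.

**3.1. Slowness.** A stability condition is *$L$-slow* if $\mathcal P(\phi)\otimes L^{-1}\subset\mathcal P(\ge\phi-1)$ for all $\phi$.

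Fix a finite map $f:Y\to\mathbb P^g$ with $f^*\mathcal O(1)=L$. For a linear subspace $\Lambda$, put $E_\Lambda=E\otimes f^*\mathcal O_\Lambda$. Let $\mathcal S_\Lambda$ be the class of objects for which $E\to E_\Lambda$ has a retraction. Its members are supported on $f^{-1}\Lambda$, and $\mathcal S_{\mathbb P^g}=D^b(Y)$.

If $E\in\mathcal S_\Lambda$ and $\Pi\not\supset\Lambda$ is a hyperplane, then $E_\Pi\in\mathcal S_{\Lambda\cap\Pi}$. Indeed, the equation of $\Pi$ acts null-homotopically on its Koszul complex.

**Lemma 3.2.** *For an $L$-slow stability condition:*

1. *$\mathcal S_\Lambda$ is closed under HN truncations;*
2. *$\mathcal P(\phi)\otimes L\subset\mathcal P(\ge\phi)$ and $\mathcal P(\phi)\otimes L^{-1}\subset\mathcal P[\phi-1,\phi]$;*
3. *all skyscraper sheaves are semistable of the same phase.*

*Proof.* (1) By the Koszul resolution, $E\mapsto E_\Lambda$ preserves $\mathcal P(>\phi)$. Let $F\to E\to Q$ be the truncation at $\phi$. A retraction $E_\Lambda\to E$ therefore induces compatible maps $F_\Lambda\to F$ and $Q_\Lambda\to Q$. These are retractions, since $\operatorname{End}F\to\operatorname{Hom}(F,E)$ and $\operatorname{End}Q\to\operatorname{Hom}(E,Q)$ are injective.

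(2) The Koszul complex of all the coordinates exhibits $L$ as an iterated extension of objects $L^{-j}[j]$ with $j\ge0$. This gives the first inclusion. The second follows by adjunction.

(3) Since $\mathcal O_x\in\mathcal S_{f(x)}$, it is semistable by (1) and Lemma 2.5. The phases $\phi_x$ agree modulo $2$. The HN phases of a complex $G$ with finite support are then the numbers $\phi_x-j$ with $H^j(G)_x\ne0$.

Let $\ell$ be a line and $D$ an irreducible component of $f^{-1}\ell$. Some HN factor $F\in\mathcal S_\ell$ of $f^*\mathcal O_\ell$ has $D\subset\operatorname{supp}H^j(F)$ for some $j$. For $x\in D$, choose $\Pi$ with $\Pi\cap\ell=f(x)$. Then $H^j(F_\Pi)_x\ne0$ by Nakayama's lemma, while (2) gives $F_\Pi\in\mathcal P[\phi(F),\phi(F)+1]$. Hence $\phi_x$ is constant on $D$. Preimages of lines are connected, so $\phi_x$ is constant on $Y$. ∎

**Theorem 3.3.** *Two $L$-slow stability conditions with the same central charge differ by an even shift.*

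*Proof.* Shift so that the slicings $\mathcal P,\mathcal P'$ agree on skyscraper sheaves. We show by induction on $\dim\Lambda$ that they agree on $\mathcal S_\Lambda$. This is clear when $\Lambda$ is a point.

Let $\dim\Lambda\ge1$, $E\in\mathcal S_\Lambda\cap\mathcal P(>\phi)$ and $G\in\mathcal P'(\le\phi-1)$. Choose a pencil of hyperplanes, none containing $\Lambda$. For each member $\Pi$, induction gives $E_\Pi\in\mathcal P'(>\phi)$. The equation of $\Pi$ therefore induces a bijection
$$\operatorname{Hom}(E,G)\to\operatorname{Hom}(E\otimes L^{-1},G).$$
A pencil of maps between nonzero finite-dimensional spaces has a non-invertible member, so $\operatorname{Hom}(E,G)=0$. Thus, within $\mathcal S_\Lambda$, we have $\mathcal P(>\phi)\subset\mathcal P'(>\phi-1)$. By Lemma 3.2(1) and orthogonality, $\mathcal P'(\le\phi-1)\subset\mathcal P(\le\phi)$ there as well. Both inclusions also hold with the slicings exchanged.

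We finish as in [Br1, Lemma 6.4] and [FLZ]. Let $E\in\mathcal S_\Lambda\cap\mathcal P(\psi)$, and let $A\to E\to B$ be the triangle with $A\in\mathcal P'(>\psi)$ and $B\in\mathcal P'(\le\psi)$. Then $A\in\mathcal P'(\psi,\psi+1]$. Since $B[-1]\in\mathcal P(\le\psi)$, also $A\in\mathcal P(\psi-1,\psi]$. These two conditions put $Z(A)$ in disjoint half-planes unless $A=0$.

So $\mathcal P(\psi)\subset\mathcal P'(\le\psi)$ within $\mathcal S_\Lambda$. The symmetric inclusion, applied to the last $\mathcal P'$-factor of $E$, shows that $E\in\mathcal P'(\psi)$. ∎

**Proposition 3.4.** *Assume the ground field has positive characteristic. For each $\lambda\ge1$ there is $t(\lambda,g)$ with the following property. If $t\ge t(\lambda,g)$ and*
$$m(E\otimes L^j)\le\lambda\,m(E)\quad\text{for all }E\text{ and all }|j|\le t,$$
*then the stability condition is $L$-slow.*

*Proof.* *Step 1: restriction to a suitable hyperplane has small mass.* Fix $E$ and a finite subfield $\mathbb F_q$ with $q>t$. Let $a_j$ be the average of $m(E_\Lambda)$ over the $\mathbb F_q$-rational subspaces of codimension $j$, with $a_{g+1}=0$.

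Let $\Lambda_1,\dots,\Lambda_n$, with $n\le t$, be distinct hyperplanes of $\Lambda$ in a pencil with base $\Lambda'$, and let $D$ be their union. The sheaf $\mathcal O_D$ is the cone of $\mathcal O_\Lambda(-n)\to\mathcal O_\Lambda$. The cokernel of $\mathcal O_D\to\bigoplus\mathcal O_{\Lambda_i}$ is an extension of at most $n^2$ sheaves $\mathcal O_{\Lambda'}(-e)$ with $0\le e<n$. Subadditivity and averaging over all such configurations give
$$n\,a_{j+1}\le2\lambda a_j+\lambda n^2a_{j+2}.$$
Suppose $a_{j+2}\le c\,a_{j+1}/t$ with $c\ge1$. Taking $n=\lfloor t/(2\lambda c)\rfloor$ gives $a_{j+1}\le16\lambda^2c\,a_j/t$ for large $t$. By descending induction, there is $c=c(\lambda,g)$ such that every $E$ has a hyperplane $\Pi$ with
$$m(E_\Pi)\le\epsilon\,m(E),\qquad\epsilon=c/t.$$
We take $t$ so large that $\lambda\epsilon^2<1$.

*Step 2: descent.* Call a pair $(F,G)$ of semistable objects *bad* if $\phi(F)>\phi(G)+1$ and $\operatorname{Hom}(F\otimes L^{-1},G)\ne0$. If slowness fails, there is a bad pair. Choose one with $m(F)$ minimal.

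The triangle $F_\Pi[-1]\to F\otimes L^{-1}\to F$ shows that its first two terms have the same HN factors in phases $<\phi(F)-1$. So the last HN factor $G'$ of $F\otimes L^{-1}$ satisfies $m(G')\le\epsilon\,m(F)$, and $(F,G')$ is bad.

Likewise, $G'\otimes L$ and $(G'\otimes L)_\Pi$ have the same HN factors in phases $>\phi(G')+1$. So the first HN factor $F'$ of $G'\otimes L$ satisfies $m(F')\le\epsilon\lambda\,m(G')<m(F)$. The pair $(F',G')$ is bad, a contradiction. ∎

**Proposition 3.5.** *Let $\Theta$ be ample, and let $L=\Theta^a$ embed $Y$ in $\mathbb P^N$. There is a theta family $\sigma$ in $\operatorname{Stab}^\dagger(Y)$ on a half-plane $\Omega_\infty=\{\operatorname{Im}z>t_0\}$ such that:*

1. *each $\sigma_z$ is $L$-slow, skyscraper sheaves are semistable of phase $1$, and $\sigma_z\otimes\Theta=\sigma_{z+1}$;*
2. *for any line bundle $M$, we have $\mathcal P_z(\phi)\otimes M\subset\mathcal P_z(\ge\phi-1)$ once $\operatorname{Im}z$ is large;*
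3. *there is $\lambda$, independent of $z$, with $m_z(E\otimes L^j)\le\lambda\,m_z(E)$ for $|j|\le\operatorname{Im}z$;*
4. *for each $z$, the mass $m_z(E)$ is bounded above and below by constant multiples of $\sum_{j=0}^N\dim H^*(Y,E\otimes L^j)$.*

*Proof.* Let $\sigma_z^\circ$ be the stability condition of (L2) at the parameter $z/a$, with central charge $Z_z^\circ$. The operations in (L1) move any parameter of large imaginary part into a fixed compact set. The support property on that set gives a constant $c$ such that
$$|\partial_z^jZ_z^\circ(E)|\le c\,(\operatorname{Im}z)^{-j}|Z_z^\circ(E)|\tag{3.1}$$
for all $j$ and all $\sigma_z^\circ$-semistable $E$.

By Riemann–Roch on $\mathbb P^N$, the difference $Z_z-Z_z^\circ$ is a constant linear combination of the $\partial_z^jZ_z^\circ$ with $j\ge1$. For large $\operatorname{Im}z$, the deformation theorem [BMS, Proposition A.5] therefore lifts the segment from $Z_z^\circ$ to $Z_z$, and (3.1) persists with a larger constant. Let $\sigma_z$ be the endpoint. By 2.2, its slicing is at distance $O(1/\operatorname{Im}z)$ from that of $\sigma_z^\circ$.

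We have $\sigma_z\otimes L=\sigma_{z+a}$. So (3.1) and 2.2 give (3), and show that a fixed power of $L$ changes phases by $O(1/\operatorname{Im}z)$. Now (1) follows from Lemma 3.2 and Theorem 3.3.

Because skyscraper sheaves on $\mathbb P^N$ have phase $1$, all these slicings are at uniformly bounded distance from the standard t-structure. Resolving $M$ sufficiently far by sums of powers of $L$ therefore proves (2).

For (4), the lower bound follows from (L3), applied to HN factors. The upper bound follows from Beilinson's resolution on $\mathbb P^N$ and subadditivity of mass. ∎

We call $\sigma$ the *large volume family* of $(Y,\Theta)$. By (2) and Theorem 3.3, it is independent of the embedding for large $\operatorname{Im}z$.

## 4. Thickenings and generic fibres

In this section, we transport stability conditions while keeping track of masses. In both constructions the central charge remains the same function of the Hilbert polynomial.

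**Lemma 4.1.** *Let $\mathcal Y\to B$ be a flat projective morphism and $i:Y\to\mathcal Y$ a closed fibre. A stability condition on $Y$ induces one on the category $D^b_Y(\mathcal Y)$ of objects supported on $Y$. Its semistable objects of phase $\phi$ are the extensions of objects of $i_*\mathcal P(\phi)$. The mass of $E$ is the minimum of $\sum m(F_j)$ over all filtrations of $E$ with factors $i_*F_j$.*

*Proof.* By flatness, the cocone of $i^*i_*F\to F$ is built from objects $F[j]$ with $j\ge1$. So for semistable $F,G$ with $\phi(F)>\phi(G)$, we have $\operatorname{Hom}(i_*F,i_*G)=0$, and every map $i_*F\to i_*G[1]$ comes from $Y$.

Choose a filtration of $E$ with factors $i_*F_j$, the $F_j$ semistable, that minimises $\sum m(F_j)$. If two adjacent factors are in the wrong order, their extension comes from $Y$. By Lemma 2.4 and minimality it splits, so the two factors can be exchanged. Sorting in this way gives an HN filtration and the mass formula.

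The class of a semistable object is a sum of classes of semistable objects of $Y$ with the same phase. This gives the support property. ∎

Let $R$ be a complete discrete valuation ring with uniformiser $\varpi$, algebraically closed residue field and fraction field $K$. Let $\mathcal Y$ be flat and projective over $R$, with special fibre $i:\mathcal Y_0\to\mathcal Y$. A *model* of $E\in D^b(\mathcal Y_{\bar K})$ is an object $\mathcal E\in D^b(\mathcal Y_{R'})$ inducing $E$, where $R'$ is the valuation ring of a finite extension of $K$. We write $\mathcal E_0$ for its restriction to $\mathcal Y_0$.

**Lemma 4.2.** *A stability condition on $\mathcal Y_0$ induces one on $\mathcal Y_{\bar K}$. An object is semistable of phase $\phi$ when it has a model with $\mathcal E_0\in\mathcal P(\phi)$. Moreover $m(E)=\min m(\mathcal E_0)$ over all models, and every model satisfies*
$$\phi^-(\mathcal E_0)\le\phi^-(E)\le\phi^+(E)\le\phi^+(\mathcal E_0).$$

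*Proof.* The module $\operatorname{Hom}(\mathcal E,\mathcal F)$ is finitely generated, and its reduction modulo $\varpi$ embeds in $\operatorname{Hom}(\mathcal E_0,\mathcal F_0)$. This gives the required vanishing of morphisms. Once HN filtrations exist, it also gives the phase bounds.

Choose a model minimising $m(\mathcal E_0)$; we may assume $R'=R$. Suppose $\mathcal E_0$ is not semistable, and let $F\to\mathcal E_0\to Q$ split off its first HN factor. The cocone $\mathcal E^1$ of $\mathcal E\to i_*Q$ is another model. There is a triangle $Q\to\mathcal E^1_0\to F$, and $\mathcal E^1_0\to\mathcal E_0$ factors through $F$. By minimality and Lemma 2.4, this triangle splits.

Repeating gives a tower $\cdots\to\mathcal E^2\to\mathcal E^1\to\mathcal E$ whose special fibres are pro-isomorphic to $F$. On the formal completion of $\mathcal Y$, its derived limit is derived $\varpi$-complete with reduction $F$. It is therefore bounded coherent by derived Nakayama. By Grothendieck's existence theorem for complexes [Lu, Chapter 8], we obtain a morphism $\mathcal F\to\mathcal E$ in $D^b(\mathcal Y)$ restricting to $F\to\mathcal E_0$.

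Its cone $\mathcal Q$ is again a model of minimal mass. Indeed, after multiplication by a power of $\varpi$, the generic connecting map to $\mathcal F[1]$ extends to any other model $\mathcal Q'$. This produces a model of $E$ of mass at most $m(F)+m(\mathcal Q'_0)$.

By induction, the whole HN filtration of $\mathcal E_0$ lifts. This proves the HN property and the mass formula. The support property is inherited from $\mathcal Y_0$. ∎

**4.3. Compatibilities.** Both constructions commute with autoequivalences defined over the base. Both preserve inclusions $\mathcal P(\phi)\subset\mathcal P'(I)$ between slicings, where $I$ is an interval; hence they preserve continuity of families and slowness. By the mass formulas, both preserve an inequality $m\le\lambda m'$ *with the same constant $\lambda$*.

## 5. Preliminaries on compactified Jacobians

In this section, we fix notation and compute the numerical Fourier–Mukai transform.

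**5.1. The transform $\Phi$.** Let $C$ be an integral complex projective curve of arithmetic genus $g\ge1$ with planar singularities, and let $o$ be a smooth point. Let $X$ be the moduli space of rank one torsion-free sheaves of degree zero, and $J\subset X$ the locus of line bundles. Then $X$ is an integral projective local complete intersection of dimension $g$ [AIK].

Let $\mathcal F$ be the universal sheaf, trivialised along $o$. The line bundle $\Theta=\det R\Gamma(C,\mathcal F((g-1)o))^{-1}$ is ample [So], and $h_{\mathcal O_X}(n)=n^g$. If $W$ is a vector bundle on $C$ with $\chi(\mathcal F_x\otimes W)=0$, then $\det R\Gamma(C,\mathcal F\otimes W)^{-1}$ is numerically equivalent to $\Theta^{\operatorname{rk}W}$.

By [Ar, Theorems A and C], there is a symmetric sheaf $\mathsf P$ on $X\times X$, flat over both factors. Its fibres $\mathsf P_x$ are Cohen–Macaulay of rank one, and are numerically trivial line bundles for $x\in J$. It defines an autoequivalence $\Phi$ of $D^b(X)$, whose inverse has kernel $\mathsf P^\vee[g]$. Both functors preserve perfect complexes, and all of this holds in families.

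**Proposition 5.2.** *For every $E\in D^b(X)$ we have $h_{\Phi E}(n)=n^gh_E(-1/n)$. Equivalently, $Z_{-1/z}(\Phi E)=z^{-g}Z_z(E)$.*

*Proof.* Let $\widetilde X\to X$ be a surjection from a smooth connected projective variety. We prove that for $r\ge3$,
$$\operatorname{ch}\Phi(\Theta^r)=r^ge^{-\Theta/r}\quad\text{in }H^*(\widetilde X,\mathbb Q).\tag{5.1}$$
This suffices, because $\chi(\Phi E\otimes\Theta^r)=\chi(E\otimes\Phi\Theta^r)$ and pushforward from $\widetilde X$ is surjective on rational Grothendieck groups.

*Step 1: a generating series.* Embed $C$ in a smooth projective rational surface $S$, by projecting generically to $\mathbb P^2$ and blowing up the new nodes. Let $\psi$ and $\nu$ be the maps from the isospectral Hilbert scheme to $S^{[n]}$ and $S^n$. For a perfect complex $G$ on $S\times\widetilde X$, put
$$\Gamma_n(G)=\operatorname{ch}R\Gamma\Big(S^{[n]},(\psi_*\nu^*G^{\boxtimes n})^{\rm sign}\otimes(\det\mathcal O^{[n]})^{r-1}\Big),\qquad\Gamma(G)=\sum_n\Gamma_n(G)q^n,$$
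where all operations are relative to $\widetilde X$. This series has three properties.

* It depends only on $\operatorname{ch}G$. This follows from Lefschetz–Riemann–Roch on $S^n$, since the trace of a permutation on $G^{\boxtimes n}$ along its fixed locus is a product of Adams operations of $G$.
* $\Gamma(G\oplus G')=\Gamma(G)\Gamma(G')$ if the supports lie over disjoint closed subsets of $S$, since the Hilbert schemes then factor locally.
* Tensoring $G$ by a line bundle on $\widetilde X$ of class $u$ replaces $q$ by $qe^u$.

Let $\alpha:C^{[n]}\to X$ be the Abel–Jacobi map, which is a projective bundle for $n\gg0$. Arinkin's formula [Ar, Section 4.1] says that
$$(\psi_*\nu^*\mathcal F^{\boxtimes n})^{\rm sign}\otimes(\det\mathcal O^{[n]})^{-1}=(\alpha\times1)^*\mathsf P .$$
Twisting $\mathcal F$ by a line bundle $M$ on $C$ twists this sheaf by the norm $\operatorname{Nm}M$. By Serre duality on $C$, we have $\alpha^*\Theta=\det\mathcal O^{[n]}\otimes\operatorname{Nm}M'$ with $\deg M'=n+g-1$. Hence, for $n\gg0$,
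$$\operatorname{ch}\Phi(\Theta^r)=\Gamma_n(\mathcal F\otimes M)\quad\text{when }\deg M=r(n+g-1).\tag{5.2}$$

*Step 2: evaluation.* If $\deg M=d$, then $\Gamma_n(M)=\chi(C^{[n]},\operatorname{Nm}M\otimes(\det\mathcal O^{[n]})^r)$. This number is unchanged by smoothing $C$. Macdonald's formulas for symmetric products [Mac] give
$$\Gamma_n(M)=\operatorname{Res}_{x=0}e^{(d-r(n+g-1))x}(1-e^{-x})^{g-1-n}\Big(r+\frac1{e^x-1}\Big)^gdx .$$
Substituting $v=e^x-1$ and $q=v(1+v)^{r-1}$, this becomes
$$\Gamma_n(M)=\operatorname{Res}_{v=0}(1+v)^{d-r(g-1)-g}(1+rv)^g\,q^{-n}\frac{dv}v .$$
Comparing degrees $d$ and $d+1$ shows that $\Gamma(\mathcal O_s)=1+v$ for a point $s\in S$.

The restrictions of $\mathcal F$ to smooth points of $C$ are homologically trivial on $\widetilde X$. Since $S$ is rational, it follows that
$$\operatorname{ch}(\mathcal F\otimes M)=\operatorname{ch}M\otimes1+[s]\otimes\sum_{j\ge1}w_j,\qquad w_j=\operatorname{ch}_jR\Gamma(C,\mathcal F).$$
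Here $w_1=-\Theta$. The three properties and the splitting principle now give $\Gamma(\mathcal F\otimes M)=\Gamma(M)\,U(v)$, where
$$U(v)=\exp\Big(\sum_{j\ge1}w_jD^j\log(1+v)\Big),\qquad D=q\frac d{dq}=\frac{v(1+v)}{1+rv}\frac d{dv}.$$
We have $D\log(1+v)=v/(1+rv)$, and the higher derivatives $D^j\log(1+v)$ vanish at infinity. So $U$ is rational, its only pole is at $-1/r$, and $U(\infty)=e^{-\Theta/r}$.

By (5.2) and the residue theorem,
$$\operatorname{ch}\Phi(\Theta^r)=\operatorname{Res}_{v=0}\frac{(1+v)^{n-g}(1+rv)^gU(v)}{v^{n+1}}\,dv=r^ge^{-\Theta/r}+(1-r)^nQ(n).$$
The last term comes from the pole at $-1/r$, and $Q$ is a polynomial. The left side is independent of $n\gg0$, so $Q=0$. ∎

**5.3. Reduction modulo $p$.** Choose the following data over $\mathbb C$.

* Functions $\xi,\eta$ on $C\setminus o$, with $\xi$ nonconstant, defining an unramified map to $\mathbb A^2$. Two general functions will do, since the singularities are planar.
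* A rational function $\gamma$ such that $\eta\,d\xi-d\gamma$ is regular at $o$. It exists because $o$ is the only pole of $\eta\,d\xi$ on the normalisation, so the residue there is zero.
* A one-parameter smoothing of $(C,o)$, with its compactified Jacobian and Poincaré sheaf.
* A surjection $\widetilde X\to X$ as in Proposition 5.2.

Spread these data and the statements of 5.1 out over a finitely generated smooth $\mathbb Z$-algebra $A\subset\mathbb C$. For a large prime $p$, embed $A$ in $W(\overline{\mathbb F}_p)$ by lifting a closed point with algebraically independent étale coordinates. Let $k\supset\overline{\mathbb F}_p$ be algebraically closed, of the cardinality of the continuum.

*In Sections 6–8, $C$ and $X$ denote the resulting reductions over $k$.* Proposition 5.2 holds for them, because (5.1) specialises in $\ell$-adic cohomology.

## 6. Compactified Jacobians: a Frobenius degeneration

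In this section, $R=k[[\hbar]]$ and $K=k((\hbar))$. Let $C'$ be the Frobenius twist of $C$, so that $\mathcal O_{C'}=\mathcal O_C^p$. The curve $C$ is defined over $\overline{\mathbb F}_p$, and $k$ and $\bar K$ have the same cardinality. So a suitable field isomorphism $k\cong\bar K$ identifies $C$ with $C'_{\bar K}$. We fix one.

**Proposition 6.1.** *There is a flat projective $R$-scheme $\mathcal Y$ with an ample line bundle $\mathcal L$ such that:*

1. *$\mathcal Y_{\bar K}\cong X$, and $\mathcal L$ is numerically $\Theta^{p^2}$ there;*
2. *$\mathcal Y_0$ is flat over a local Artin $k$-scheme with closed fibre $X$, and $\mathcal L|_X$ is numerically $\Theta^p$.*

*Proof.* *Step 1: an algebra on $C'_R$.* Away from $o$, let $\mathcal A$ be generated over $\mathcal O_{C'_R}$ by $x$ and $\partial$, with relations
$$[\partial,x]=\hbar,\qquad x^p=\xi^p,\qquad\partial^p=\eta^p .$$
This is a pullback of the Weyl algebra. It is locally free of rank $p^2$, and Azumaya where $\hbar\ne0$.

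For a regular $1$-form $\beta$ on a smooth open subset of $C$, let $\mathcal D_\beta$ be the algebra of crystalline $\hbar$-differential operators modulo the central relations $v^p-\hbar^{p-1}v^{[p]}=\beta(v)^p$, for vector fields $v$. It has the same two properties [BB].

On a small punctured neighbourhood of $o$, we have $\mathcal A=\mathcal D_{\eta d\xi}$. The substitution $v\mapsto v+v(\gamma)$ identifies this with $\mathcal D_{\eta d\xi-d\gamma}$, because $(\partial+\gamma')^p=\partial^p+\gamma'^{\,p}$ for $\gamma'=d\gamma/d\xi$. Gluing extends $\mathcal A$ over $o$.

The algebra $\mathcal A/\hbar$ is the structure sheaf of a thickening $C_p$ of $C$. Locally, $C_p$ is the divisor $pC$ in a smooth surface, which is either étale over $\mathbb A^2$ or a cotangent bundle. The gluing respects the symplectic forms of these surfaces. So the normal bundle of $C$ in $C_p$ is $\omega_C$.

*Step 2: the moduli space.* By Tsen's theorem, $\mathcal A_{\bar K}=\mathcal{E}nd\,V$ for a bundle $V$ of rank $p$. Let $\mathcal Y$ be the relative moduli space of $\mathcal A$-modules that are torsion-free of rank $p$ on $C'$, with Euler characteristic $\chi(V)$. On either fibre every $\mathcal A$-module has rank divisible by $p$, so all these modules are stable. Hence $\mathcal Y$ is projective over $R$ and its formation commutes with base change [Si, La, Ln].

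Over $\bar K$, Morita equivalence identifies these modules with the sheaves $V\otimes F$, where $F$ has rank one and degree zero. Thus $\mathcal Y_{\bar K}\cong X$. Over $k$, they are the rank one torsion-free sheaves on $C$ of a fixed degree. So the reduction of $\mathcal Y_0$ is also $X$.

Let $W$ be a bundle on $C'$ of rank $p$ and degree $-\chi(V)$. Let $\mathcal L$ have fibre $\det R\Gamma(M\otimes W)^{-1}$ at $M$. By 5.1 it has the stated numerical classes, and it is therefore ample.

*Step 3: the special fibre.* Consider a family $M$ of modules parametrised by a scheme over $\mathcal Y_0$. On each local surface it has a square presentation matrix, whose determinant defines a flat deformation of $C$. The annihilator of $M$ is the ideal of this deformation, because $M$ is invertible over it on a fibrewise dense open set and $C$ is reduced. So these deformations glue to a subscheme of $C_p$. We obtain a morphism $\mathcal Y_0\to B$, where $B$ is the local scheme of $\operatorname{Hilb}(C_p)$ at $[C]$. Its closed fibre is $X$.

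The tangent space of $B$ is $H^0(\omega_C)$, of dimension $g$. Over an Artin quotient of $\mathcal O_B$, write the local equations of the universal curve as $f+\sum a_jf_j$. Here $f$ defines $C$, the $a_j$ lie in the maximal ideal, and the $f_j|_C$ are linearly independent over $k$. The $a_j$ from all charts generate the maximal ideal.

Since $f^p$ vanishes on the universal curve, so does $\sum a_j^pf_j^p$. The $f_j^p|_C$ are still linearly independent, so flatness gives $a_j^p=0$. Hence $B$ is Artin of length at most $p^g$.

Consequently $\mathcal O_{\mathcal Y_0}$ has a filtration with at most $p^g$ factors, each a quotient of $\mathcal O_X$. Comparing $\mathcal L$-degrees shows that the special fibre of the closure of $\mathcal Y_K$ already has multiplicity $p^g$ along $X$. Since $X$ is integral, there are exactly $p^g$ factors and each equals $\mathcal O_X$. So $\mathcal Y_0$ is flat over $B$ and is the special fibre of that closure. By Nakayama's lemma, $\mathcal Y$ equals the closure, and so it is flat over $R$. ∎

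## 7. Compactified Jacobians: stability at all volumes

In this section, we continue the large volume family $\sigma$ of $X$ to $\mathbb H$ and prove (1.2) in characteristic $p$.

**7.1. Three operations.** From a theta family $\rho$ on $X$ we obtain three more, on the correspondingly transformed domains.

* $(\mathsf T\rho)_z=\rho_{z-1}\otimes\Theta$.
* An object $E$ is $(\Phi^*\rho)_z$-semistable of phase $\phi$ if $\Phi E$ is $\rho_{-1/z}$-semistable of phase $\phi-\frac g\pi\arg z$. This is a theta family by Proposition 5.2.
* $(\mathsf H\rho)_{pz}$ is obtained from $\rho_z$ by applying Lemmas 4.1 and 4.2 to the degeneration of Proposition 6.1. The numerical classes of $\mathcal L$ show that its central charge is $Z_{pz}$.

Put $\tau=\Phi^*\sigma$. It is initially defined on the disc $\Omega_0=\{z:-1/z\in\Omega_\infty\}$, which is tangent to $\mathbb R$ at $0$.

**Proposition 7.2.** *The families $\sigma$ and $\tau$ extend to $\mathbb H$. We have $\mathsf T\sigma=\sigma$, and for all large $n$ the families $\mathsf H^n\tau$ and $\sigma$ agree up to an even shift.*

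*Proof.* By Proposition 3.5(2) and 4.3, the families $\sigma$ and $\mathsf H\sigma$ are both slow at large volume for a very ample power of $\mathcal L$. Skyscraper sheaves have phase $1$ in both; for $\mathsf H\sigma$, use the closure of the point as a model. So $\mathsf H\sigma=\sigma$ by Theorem 3.3.

Fix $z_0\in\Omega_0$ and $z_1\in\Omega_\infty$. The bundles $L^0,\dots,L^N$ classically generate the perfect complexes, and $\Phi^{\pm1}$ preserve these. Thus $\Phi$ changes the cohomological sum in Proposition 3.5(4) by at most a bounded factor. So there is $\mu$ with $\mu^{-1}m^\sigma_{z_1}\le m^\tau_{z_0}\le\mu\,m^\sigma_{z_1}$. By 4.3,
$$\mu^{-1}m^\sigma_{p^nz_1}\le m^{\mathsf H^n\tau}_{p^nz_0}\le\mu\,m^\sigma_{p^nz_1}\quad\text{for all }n .$$

By Proposition 3.5(3), the middle mass satisfies the hypothesis of Proposition 3.4 with the fixed constant $\lambda\mu^2$ and with $t=p^n\operatorname{Im}z_1$. So $(\mathsf H^n\tau)_{p^nz_0}$ is $L$-slow for large $n$. By Theorem 3.3 it is an even shift of $\sigma_{p^nz_0}$.

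The intersection $p^n\Omega_0\cap\Omega_\infty$ is convex. Hence $\sigma$ and a shift of $\mathsf H^n\tau$ glue to a family on $p^n\Omega_0\cup\Omega_\infty$. These connected sets increase to $\mathbb H$, so $\sigma$ extends to $\mathbb H$, and then so does $\tau$. The asserted identities follow by continuation. ∎

Let $\mathfrak F$ be the set of theta families on $\mathbb H$ obtained from $\sigma$ by applying $\mathsf T^{\pm1}$ and $\Phi^*$ repeatedly.

**Proposition 7.3.** *Every $\rho\in\mathfrak F$ satisfies (1.2). Consequently, if $d$ is the hyperbolic distance,*
$$\frac{m_{z'}(E)}{(\operatorname{Im}z')^{g/2}}\le e^{g\,d(z,z')/2}\,\frac{m_z(E)}{(\operatorname{Im}z)^{g/2}}.\tag{7.1}$$

*Proof.* Write $w=\partial_zZ_z(E)/Z_z(E)$. Let $I(\rho)$ be the closed set of $c\in\mathbb R$ such that
$$\operatorname{Im}\big((z-c)^2w-g(z-c)\big)\le0\tag{7.2}$$
for all $z$ and all $\rho_z$-semistable $E$. The expression in parentheses is the logarithmic derivative of $Z_z(E)/(z-c)^g$ in the coordinate $-1/(z-c)$. Hence $c\in I(\rho)$ implies $c+1\in I(\mathsf T\rho)$ and, for $c\neq0$, $-1/c\in I(\Phi^*\rho)$. It also implies $pc\in I(\mathsf H\rho)$, because adding classes of the same phase takes convex combinations of the values $w$.

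We claim that $0\in I(\sigma)$. By Lemma 3.2(2), we have $\mathcal P^\sigma_u(\phi)\subset\mathcal P^\sigma_{u-a}(\ge\phi)$ for $u\in\Omega_\infty$. Put $u=-1/z$ and normalise phases by subtracting $\frac g\pi\arg z$. The inclusion then says that, in $\tau$, normalised phases do not decrease when $u$ is replaced by $u-a$.

By 4.3, the same holds in $\mathsf H^n\tau$ with step $a/p^n$, on the region $\operatorname{Im}u>t_0/p^n$. By Proposition 7.2, it holds in $\sigma$ for all large $n$. Letting $n\to\infty$ gives (7.2) with $c=0$.

Now $\mathsf T\sigma=\sigma$ gives $\mathbb Z\subset I(\sigma)$. So $1/j\in I(\tau)$ for all integers $j\ne0$, and $p^n/j\in I(\sigma)$ for all large $n$. These numbers are dense. Thus $I(\sigma)=\mathbb R$, and hence $I(\rho)=\mathbb R$ for all $\rho\in\mathfrak F$.

The left side of (7.2) is a quadratic polynomial in $c$. Its nonpositivity is equivalent to $\operatorname{Im}z\,|w|^2+g\operatorname{Im}w\le0$, which is (1.2). This in turn says that $\log(|Z_z(E)|/(\operatorname{Im}z)^{g/2})$ has hyperbolic gradient of norm at most $g/2$. So (7.1) follows from 2.2. ∎

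**Lemma 7.4.** *Let $\rho$ be a theta family on $\mathbb H$ satisfying (1.2). Suppose $Z_z(E)$ is constant in $z$, or is a multiple of $(z-c)^g$ with $c\in\mathbb R$. If $E$ is semistable for one $z$, then it is semistable for all $z$. Its stable factors have Hilbert polynomials proportional to $h_E$.*

*Proof.* Semistability is closed, so we need only show that it is open. In the second case, $E$ attains equality in (7.2), and hence so does each stable factor $E_i$. Near $z$, the factor $E_i$ stays stable. So the left side of (7.2) for $E_i$ is a harmonic function with a local maximum.

Therefore $(z-c)^2w-g(z-c)$ is a constant $\kappa$, and $Z_z(E_i)$ is a multiple of $(z-c)^ge^{-\kappa/(z-c)}$. Since it is a polynomial, $\kappa=0$. The phases of the $E_i$ thus stay equal near $z$. The constant case is the same, using $\operatorname{Im}w\le0$. ∎

## 8. Compactified Jacobians: the Fourier–Mukai equation

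In this section, we prove that $\tau=\sigma$. By Section 3, the main task is to compare their masses uniformly at large volume.

**Lemma 8.1.** *Let $\rho\in\mathfrak F$, $z\in\mathbb H$, $x\in X$ and $j\in\mathbb Z$. Then $\mathcal O_x$ is $\rho_z$-semistable of phase $1$, and $\mathsf P_x\otimes\Theta^j$ is $\rho_z$-semistable of phase $1+\frac g\pi\arg(j-z)$, where $\arg(j-z)\in(-\pi,0)$.*

*Proof.* The assertion on skyscraper sheaves holds for $\sigma$ by Lemma 7.4, and it is preserved by $\mathsf T^{\pm1}$. Assuming it for $\rho$, we prove the assertion on $\mathsf P_x$ for $\rho$. The latter is exactly the assertion on skyscraper sheaves for $\Phi^*\rho$, so induction covers all of $\mathfrak F$. The twists by $\Theta^j$ follow by considering $\mathsf T^{-j}\rho$.

Take the smoothing of 5.3 over a complete discrete valuation ring. Its geometric generic compactified Jacobian $X_1$ is an abelian variety. By Lemma 4.2, $\sigma$ and $\rho$ lift to theta families $\sigma^1$ and $\rho^1$ on $X_1$. After a finite extension there is a section through $x$. It gives a flat deformation of $\mathsf P_x$ to a line bundle $N\in\operatorname{Pic}^0(X_1)$.

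By Theorem 3.3, $\sigma^1$ continues the large volume family of $X_1$. By the same theorem and Proposition 3.5(2), it is invariant under translations and under $\operatorname{Pic}^0(X_1)$. These functors form a group normalised by $\Phi$ and $\otimes\Theta$ [Mu]. So $\Phi^*\rho^1$ is invariant too.

For this family, the HN factors of a skyscraper sheaf are therefore $\operatorname{Pic}^0$-invariant, and so have finite support [Po1, Proposition 11.8]. By Lemma 2.5, $\Phi^{-1}N$ is semistable. That is, $N$ is $\rho^1_z$-semistable for all $z$.

Skyscraper sheaves $\mathcal O_y$ on $X_1$ have $\rho^1$-phase $1$. The groups $\operatorname{Hom}(N,\mathcal O_y)$ and $\operatorname{Ext}^g(\mathcal O_y,N)$ are nonzero, so the phase of $N$ always lies in $[1-g,1]$. It is continuous in $z$ and congruent to $1+\frac g\pi\arg(-z)$ modulo $2$. The latter function has range $(1-g,1)$, so the two are equal.

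Choose a model $\mathcal N$ of $N$ whose special fibre is semistable at one $z$. By Lemma 7.4, $\mathcal N_0$ is semistable for all $z$, and its phase takes every value in $(1-g,1)$. Comparing with skyscraper sheaves gives, for all $y\in X$,
$$\operatorname{Hom}(\mathcal N_0,\mathcal O_y[e])=0\ \ (e<0),\qquad\operatorname{Hom}(\mathcal O_y,\mathcal N_0[e])=0\ \ (e<g).$$
By local duality, $\mathcal N_0$ is a maximal Cohen–Macaulay sheaf. In particular it is torsion-free of rank one.

Thus $\mathcal N_0$ and $\mathsf P_x$ are two flat limits of $N$. Rescaling the generic isomorphism gives a nonzero map between them. It is injective because $X$ is integral, and bijective because the Hilbert polynomials agree. ∎

**Lemma 8.2.** *Let $\rho\in\mathfrak F$.*

1. *Coherent sheaves lie in $\mathcal P_z[1-g,1]$, and $\mathcal P_z(0,1]\subset D^{[-g,0]}(X)$.*
2. *Given $E$ and $j\in\mathbb Z$, a general $x\in J$ satisfies $\dim H^*(X,E\otimes\Theta^j\otimes\mathsf P_x^{-1})\le m_{i-j}(E)$.*

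*Proof.* (1) Mapping the top cohomology sheaf to a skyscraper sheaf shows that $\mathcal P_z(>0)\subset D^{\le0}$. So sheaves lie in $\mathcal P_z(\le1)$. Resolve a sheaf $F$ by sums of line bundles $\Theta^{n_e}$ in homological degree $e$. Then
$$\phi_z^-(F)\ge\min_{e\ge0}\Big(e+1+\frac g\pi\arg(n_e-z)\Big)\ge1-g.\tag{8.1}$$
Applying this to the lowest cohomology sheaf of an object gives the remaining inclusion.

(2) Let $z=s+i$ with $s\to-\infty$. By (8.1), each cohomology sheaf of a fixed complex $G$ eventually lies in $\mathcal P_z(0,1]$. Hence
$$m_z(G)\ge\sum_e|Z_z(H^eG)|=\Big(\sum_e\operatorname{rk}H^eG+o(1)\Big)|s|^g .$$
On the other hand, (7.1) gives $m_z(G)\le(1+o(1))|s|^gm_i(G)$. So $\sum_e\operatorname{rk}H^eG\le m_i(G)$ for every family in $\mathfrak F$.

Apply this to the family $\Phi^*\mathsf T^j\rho$ and the object $G=\Phi^{-1}(E\otimes\Theta^j)$. The mass on the right is $m^\rho_{i-j}(E)$. The fibre of $G$ at $x\in J$ is $R\Gamma(E\otimes\Theta^j\otimes\mathsf P_x^{-1})[g]$, and for general $x$ its dimension is the sum of ranks on the left. ∎

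**Proposition 8.3.** *There is a constant $\mu$ such that $m^\rho_{it}\le\mu\,m^{\rho'}_{it}$ for all $\rho,\rho'\in\mathfrak F$ and all $t>1$.*

*Proof.* We first compare the masses at $z=i$. Put $n=3g+2$ and fix an exact sequence on $X\times X$
$$0\to\mathcal K\to\mathcal E_{n-1}\to\cdots\to\mathcal E_0\to\mathcal O_\Delta\to0,\qquad\mathcal E_j=(\Theta^{a_j}\boxtimes\Theta^{a_j})^{\oplus b_j}.$$
By subadditivity, it suffices to treat an object $E$ that is $\rho'_i$-semistable with phase in $(0,1]$. By Lemma 8.2(1), it lies in $D^{[-g,0]}$, and its $\rho_i$-phases are at most $g+1$.

Twist the sequence by $\mathsf P_x^{-1}\boxtimes\mathsf P_x$ for general $x\in J$, and apply its terms as kernels to $E$. We obtain a triangle $E''\to E'\to E$. Here $E'$ is an iterated extension of the objects
$$R\Gamma(E\otimes\Theta^{a_j}\otimes\mathsf P_x^{-1})\otimes(\Theta^{a_j}\otimes\mathsf P_x)^{\oplus b_j}[j],$$
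and $E''\in D^{\le g-n+1}$. The $\rho_i$-phases of $E''$ are at least $g+2$, so the HN factors of $E$ occur among those of $E'$. Lemmas 8.1 and 8.2(2), followed by (7.1), give
$$m_i^\rho(E)\le m_i^\rho(E')\le\sum_jb_j|a_j-i|^g\,m^{\rho'}_{i-a_j}(E)\le\mu_1m_i^{\rho'}(E).$$
The constant $\mu_1$ is independent of $\rho$ and $\rho'$.

Apply this to all $\mathsf T$-translates of the two families and use (7.1). We obtain $m^\rho_{s+i}\le\mu_2\,m^{\rho'}_{s+i}$ for all real $s$. Since $e^{d(s+i,it)}\le(s^2+t^2+1)/t$, another use of (7.1) gives
$$m^\rho_{s+i}(E)\le\mu_2\,(2+s^2/t^2)^{g/2}\,m^{\rho'}_{it}(E).$$

For $E\ne0$, the function $\log m^\rho_z(E)$ is subharmonic by 2.2. It has logarithmic growth on $\operatorname{Im}z\ge1$ by (7.1). So it is bounded by its Poisson integral over the line $\operatorname{Im}z=1$. Substituting $s=(t-1)v$ in that integral yields
$$\log\frac{m^\rho_{it}(E)}{m^{\rho'}_{it}(E)}\le\log\mu_2+\frac g{2\pi}\int_{\mathbb R}\frac{\log(2+v^2)}{1+v^2}\,dv .$$
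The right side is independent of $t$ and $E$. ∎

**Theorem 8.4.** *In characteristic $p$, we have $\Phi^*\sigma=\sigma$.*

*Proof.* By Proposition 8.3, the masses of $\tau_{it}$ and $\sigma_{it}$ agree up to a factor independent of $t$. Propositions 3.5(3) and 3.4 then show that $\tau_{it}$ is $L$-slow for large $t$. Skyscraper sheaves have phase $1$ in both families by Lemma 8.1. Theorem 3.3 gives $\tau_{it}=\sigma_{it}$, and hence $\tau=\sigma$. ∎

## 9. Applications: characteristic zero and the stability manifold

In this section, we return to the complex numbers. We prove the main theorem and deduce higher-genus counterparts of the applications in [Lo, Section 13]. As there, $\sigma\cdot(s)$ denotes the stability condition with central charge $e^{-i\pi s}Z$ and slicing $\phi\mapsto\mathcal P(\phi+\operatorname{Re}s)$.

**Theorem 9.1.** *Let $X$ be the compactified Jacobian of an integral complex projective curve of arithmetic genus $g\ge1$ with planar singularities. The large volume family extends uniquely to a holomorphic map $\mathbb H\to\operatorname{Stab}^\dagger(X)$, $z\mapsto\sigma_z$, with central charge $Z_z$. For every $z\in\mathbb H$:*

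1. *The equations (1.1) hold. In particular, $E$ is $\sigma_z$-semistable of phase $\phi$ if and only if $\Phi E$ is $\sigma_{-1/z}$-semistable of phase $\phi-\frac g\pi\arg z$. The same holds for stable objects.*
2. *Every $\sigma_z$-semistable object satisfies (1.2).*
3. *All skyscraper sheaves are stable of phase $1$, and all the sheaves $\mathsf P_x\otimes\Theta^j$ are stable. These objects attain equality in (1.2).*

*Proof.* In the notation of 5.3, the compactified Jacobian has a flat projective model over $W(k)$, on which $\Theta$ and $\Phi$ are defined. The algebraic closure of the fraction field of $W(k)$ is isomorphic to $\mathbb C$ over $A$. So the geometric generic fibre is the complex variety $X$.

Lemma 4.2 lifts the family of Proposition 7.2 to a theta family on $X$ over $\mathbb H$. At large volume it is slow, with skyscraper sheaves of phase $1$. So it continues the large volume family, by Theorem 3.3.

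By 4.3 and Theorem 8.4, it is fixed by $\mathsf T$ and $\Phi^*$, which is (1). Every semistable object has the Hilbert polynomial of a semistable object on the special fibre, so Proposition 7.3 gives (2).

By Lemma 7.4, $\mathcal O_x$ is semistable for all $z$. The Hilbert polynomials of its stable factors are positive integers with sum $1$, so it is stable. The rest of (3) follows from (1) and direct substitution. ∎

**Corollary 9.2 (Preservation of the component).** *The autoequivalence $\Phi$ preserves $\operatorname{Stab}^\dagger(X)$.*

*Proof.* By Proposition 5.2, $\Phi$ acts on the lattice of Hilbert polynomials, and so it acts on $\operatorname{Stab}(X)$ by a homeomorphism. By (1.1), it takes a point of $\operatorname{Stab}^\dagger(X)$ into $\operatorname{Stab}^\dagger(X)$. ∎

**Corollary 9.3 (Gepner points).** *With $\zeta=e^{\pi i/3}$, the geometric stability conditions $\sigma_i$ and $\sigma_\zeta$ satisfy*
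$$\Phi\cdot\sigma_i=\sigma_i\cdot\left(-\tfrac g2\right),\qquad\big((\otimes\Theta)\circ\Phi\big)\cdot\sigma_\zeta=\sigma_\zeta\cdot\left(-\tfrac g3\right).$$

*Proof.* Apply (1.1) at the fixed points of $z\mapsto-1/z$ and $z\mapsto1-1/z$. ∎

For a smooth curve of genus one, the first equation is that of [Lo, Section 7].

**Corollary 9.4 (Fibrations).** *Let $\mathcal X\to B$ be the relative compactified Jacobian of a flat projective family of integral curves of genus $g\ge1$ with planar singularities over a complex variety, with a section in the smooth locus. The category of objects of $D^b(\mathcal X)$ supported on finitely many fibres carries stability conditions $\sigma_z$, $z\in\mathbb H$, with central charges $Z_z$. They satisfy (1.1) for the relative Fourier–Mukai transform.*

*Proof.* Apply Lemma 4.1 to each closed fibre and take the direct sum. By (7.1), which follows from (1.2), the value $|Z_z(E)|$ of a semistable object bounds the polynomial $Z_\bullet(E)$ on a neighbourhood of $z$, with a constant depending only on $g$ and $z$. So the support property is uniform over $B$. The relative transform commutes with pushforward from fibres, which gives (1.1). ∎

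The category in Corollary 9.4 depends only on the formal neighbourhoods of the fibres, over which a section always exists. The corollary therefore applies to the $\mathrm{GL}_n$ Hitchin system over the locus of integral spectral curves, and to Beauville–Mukai systems over the locus of integral curves.
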